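# Approximate weighted matching in general graphs in O(m/ε) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al-Herz and Pothen gave a 2/3-approximation for maximum vertex-weighted matching in general graphs in $O(m\log\Delta+n\log n)$ time. The best known linear-time approximation scheme, due to Duan and Pettie, takes $O(m\varepsilon^{-1}\log\varepsilon^{-1})$ time. We remove the logarithmic factor. For vertex weights we give a deterministic $k/(k+1)$-approximation in $O(km)$ time. It needs only the order of the weights, and its output is good for all weight functions with that order simultaneously. For arbitrary edge weights we give a Las Vegas $(1-\varepsilon)$-approximation in $O(m/\varepsilon)$ time.

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and maximum degree $\Delta$. We assume there are no isolated vertices, so $n\le 2m$. Write $V(M)$ for the set of vertices covered by a matching $M$.

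In *maximum vertex-weighted matching* (MVM) we are given $\phi:V\to\mathbb R_{\ge0}$ and maximize $\phi(V(M))$. This is the case $w(uv)=\phi(u)+\phi(v)$ of maximum edge-weighted matching.

### Previous results

Al-Herz and Pothen [1] obtained the ratio $2/3$ for MVM by an algorithm that only compares weights. They later obtained the ratio $k/(k+1)$ by local search [2].

The best linear-time bound for ratios near 1 comes from the edge-weighted algorithm of Duan and Pettie [7], which remains the bound used in current work [4]. The bound $O(m/\varepsilon)$ was known for unweighted graphs and, by Zheng and Henzinger [20], for weighted bipartite graphs.

| Source | Graphs | Weights | Ratio | Time |
|---|---|---|---|---|
| [12, 13, 16] | general | none | $1-\varepsilon$ | $O(m/\varepsilon)$ |
| [1] | general | vertex | $2/3$ | $O(m\log\Delta+n\log n)$ |
| [7] | general | edge | $1-\varepsilon$ | $O(m\varepsilon^{-1}\log\varepsilon^{-1})$ |
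| [20] | bipartite | edge | $1-\varepsilon$ | $O(m/\varepsilon)$ |
| **Theorem 1** | general | vertex | $1-\varepsilon$ | $O(m/\varepsilon)$, deterministic |
| **Theorem 2** | general | edge | $1-\varepsilon$ | $O(m/\varepsilon)$, Las Vegas |

Exact MVM can be solved in $O(m\sqrt n\log n)$ time [19]. Preprints from 2026 report exact maximum *cardinality* matching in $n^{2+o(1)}$ time [14] and $m^{1+o(1)}$ time [17]. Through the Gallai–Edmonds decomposition and minimum-cost flow [5], such bounds carry over to MVM. They are not linear in $m$. They are preferable when $1/\varepsilon$ is polynomially large, while our bounds are better whenever $1/\varepsilon$ is below their $m^{o(1)}$ overhead.

### New results

For $P\subseteq V$, let $\operatorname{rk}(P)$ be the largest number of vertices of $P$ that one matching can cover.

**Theorem 1.** Let $k\ge1$ be an integer.

(a) Given a linear order on $V$, a deterministic algorithm computes in $O(km)$ time a matching $M^*$ such that
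$$|V(M^*)\cap P|\ge \frac{k}{k+1}\operatorname{rk}(P)\qquad\text{for every prefix $P$ of the order.}$$
This matching is a $k/(k+1)$-approximate MVM for every nonnegative weight function that is nonincreasing along the order.

(b) Given unsorted vertex weights, a $k/(k+1)$-approximate MVM can be computed deterministically in $O(km)$ time.

If weights may only be compared, as in [1], part (a) gives time $O(km+n\log n)$.

**Theorem 2.** Given nonnegative edge weights and $0<\varepsilon<1$, a randomized algorithm always returns a matching of at least $1-\varepsilon$ times the maximum weight. Its running time is $O(m/\varepsilon)$ in expectation, and also with probability $1-2^{-\Omega(\sqrt m)}$.

All implied constants are absolute. We use a RAM with unit-cost arithmetic, including rounding, on weights and on integers of logarithmic length. Theorem 2 also draws uniform random integers at unit cost.

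The two proofs are independent. For Theorem 1 we solve a bipartite relaxation that ignores blossoms, and then repair its solution inside disjoint sets of $O(k)$ vertices. For Theorem 2 we perturb the weights so that few heavy edges are nearly tight for *any* dual vector that could arise. A scaling algorithm can then skip most edges in most iterations.

## 2. Standard tools

Fix a matching $M$. A vertex is *free* if $M$ does not cover it. Otherwise $v'$ denotes the mate of $v$. An *even path* is a simple alternating path of even length, possibly zero, that starts at a free vertex. An odd set $B$ is *full* for $M$ if $M$ has $(|B|-1)/2$ edges inside $B$. A *blossom* is, as usual, a full set formed from an odd alternating cycle of vertices and smaller blossoms.

We use four known results.

**(T1)** A matching with no augmenting path on at most $\ell$ vertices can be found in $O(\ell m)$ time [10, 12, 13, 16].

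**(T2)** Given a graph and a matching, an inclusion-maximal set of vertex-disjoint augmenting paths can be found in linear time [10, 12].

**(T3)** *Edmonds' search* [8, 9, 11] runs in linear time, even if nonmatching edges are supplied while it runs. It grows a forest from all free vertices and labels vertices *outer*, *inner* or *unreached*. Outer vertices stay outer, and the blossoms it forms consist of outer vertices.

When $v$ becomes outer, it receives an even path $Q(v)$ ending at $v$, assembled from pieces of at most two earlier such paths and $O(1)$ edges. All blossoms are full for $M\oplus Q(v)$. If there is an augmenting path, the search finds one with the same fullness property. Otherwise it stops in the following state:

- The outer vertices are exactly the ends of even paths.
- Every edge with an outer end lies inside a blossom or has its other end inner.
- Every matching edge lies inside a blossom, joins an inner vertex to an outer one, or has both ends unreached.

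**(T4)** *Gallai–Edmonds theorem* [15]. Let $M$ be a maximum matching of a graph $J$, and let $D$ be the set of ends of even paths. Every component $C$ of $J[D]$ is full for $M$, and $C-v$ has a perfect matching for every $v\in C$.

In (T4), call the one vertex $b\in C$ not matched inside $C$ its *base*. We need two consequences.

- *An even path that meets $C$ first meets it at $b$.* If its first vertex in $C$ had odd position, the predecessor would lie in $D$ and hence in $C$. So that vertex has even position, and it is free or matched outside $C$.
- *That initial segment extends inside $C$ to an even path to any $v\in C$.* Use the symmetric difference of $M\cap E(C)$ and a perfect matching of $C-v$.

**Dual variables.** Let $y:V\to\mathbb R$, and let $z\ge0$ be supported on sets that are full for $M$. Put
$$\hat y(uv)=y(u)+y(v)+\sum_{B\ni u,v}z(B).$$
Any matching $N$ has at most $(|B|-1)/2$ edges inside an odd set $B$. Therefore
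$$\hat y(N)-\hat y(M)\le y(V(N))-y(V(M)),\tag{1}$$
with equality if all sets in the support of $z$ are also full for $N$.

A *dual step of size $\delta$* subtracts $\delta$ from $y$ on outer vertices and adds $\delta$ on inner vertices. It adds $2\delta$ to $z$ on maximal outer blossoms and subtracts $2\delta$ on maximal inner blossoms. Inner blossoms occur only in Section 4. A dual step leaves $\hat y(e)$ unchanged if $e$ lies inside a blossom or joins an inner vertex to an outer one.

## 3. Vertex weights

Put $K=4(k+1)$. By (T1), compute in $O(Km)$ time a matching $M$ such that
$$M\text{ has no augmenting path on at most }12K\text{ vertices.}\tag{2}$$
Let $F$ be its set of free vertices. Flipping an even path makes its last vertex free instead of its first. We will choose disjoint even paths that move the free vertices late in the order. The matching $M$ stays fixed until these final flips.

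### 3.1 Short even paths

The first lemma uses Gabow's dual approach to shortest alternating paths [10].

**Lemma 3.** In $O(Km)$ time one can compute a set $R\subseteq V$ that contains the end of every even path with at most $2K$ edges. One can also compute, for each $v\in R$, an even path $Q(v)$ to $v$ with at most $4K+1$ vertices.

*Proof.* Set $y=z=0$ and start a single Edmonds search on $(V,M)$. In each round $t=0,\dots,2K$, do the following.

1. Supply every unsupplied nonmatching edge $uv$ that is not inside a blossom and has $y(u)+y(v)=-2$.
2. Continue the search until it stops.
3. Take a dual step of size 1.

In round $t$, before the dual step, free vertices have $y=-t$, unreached vertices have $y=0$, and $|y|\le t$ everywhere. Every vertex with $y<0$ is outer. We show by induction that also:

- (i) every inner or outer vertex has $y\equiv t\pmod 2$;
- (ii) $\hat y=0$ on $M$, and $\hat y\ge-2$ off $M$, with equality on supplied edges.

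The search finds no augmenting path. If it found one with $j$ nonmatching edges, equality in (1) would give $-2j=-2t$. The path would have $2t\le4K$ vertices, contrary to (2).

A newly reached matched pair has $y=0$ and is attached by a supplied edge to an outer vertex with $y=-2$. So $t$ is even, and (i) persists during the search. The dual step changes the parity of $y$ on all inner and outer vertices, giving (i) for the next round.

A supplied edge has an end with $y<0$, which is outer. By (T3), the dual step therefore changes $\hat y$ on no supplied edge and on no matching edge. Any other edge not inside a blossom has $\hat y\ge-1$, and by (i) it has $\hat y\ge0$ if both ends are outer. So (ii) persists.

Let $R$ be the final set of outer vertices. Suppose $v$ becomes outer in round $t$ and $Q(v)$ has $j$ nonmatching edges. Equality in (1) gives $2j=t+y(v)\le 2t\le4K$. This proves the length bound, and all the paths can be stored explicitly in $O(Kn)$ time.

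Finally, take any even path to $v$ with $j\le K$ nonmatching edges. After the last dual step, (1) gives $-2j\le-(2K+1)-y(v)$. Hence $y(v)<0$ and $v\in R$. ∎

### 3.2 A bipartite relaxation

The next lemma is essentially due to Bosek, Leniowski, Sankowski and Zych [3]. We include a proof.

**Lemma 4.** Let $H$ be a bipartite graph with sides $X$ and $I$, where $X$ is ordered. In $O(K(|V(H)|+|E(H)|))$ time one can compute a matching $\sigma$ with the following property. If $\sigma$ covers exactly $a$ vertices of a prefix of $X$, then no matching covers more than $a+a/K$ vertices of that prefix.

*Proof.* Keep nondecreasing labels $p(i)\in\{0,\dots,K\}$ on $I$, initially 0. For $x\in X$, let $p(x)$ be the least label of a neighbor, or $K$ if there is none. We maintain that unmatched vertices of $I$ have label 0, and that $p(i)\le p(x)+1$ whenever $i$ is matched to $x$.

Process the vertices $x\in X$ in order. For each, start with an empty stack and repeat:

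- If the stack is empty and $p(x)=K$, reject $x$ and stop.
- If the stack is empty and $p(x)<K$, push a least-labeled neighbor of $x$.
- If the top vertex $i$ is unmatched, augment from $x$ along the stack and stop.
- If the top vertex $i$ is matched to $u$, push a least-labeled neighbor of $u$ when $p(u)=p(i)-1$. Otherwise increase $p(i)$ by one and pop $i$.

Labels on the stack are below $K$ and strictly decrease toward the top, so the stack describes a simple alternating path. An augmentation gives each rematched vertex of $X$ a least-labeled neighbor. Thus both relabeling and augmentation preserve the invariants.

There are at most $K|I|+K|X|$ pushes. A cyclic pointer in each adjacency list supplies least-labeled neighbors, using at most one pass per label value. This gives the time bound.

Covered vertices stay covered, and rejected vertices stay uncovered. Consider the moment when a prefix has just been processed. An augmenting path from a rejected vertex first visits label $K$ and ends at label 0. Successive labels drop by at most one, so the path contains at least $K$ covered vertices of the prefix. There are therefore at most $a/K$ disjoint augmenting paths, which proves the claim. ∎

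A *route* is a sequence $x_0,\dots,x_s$ of distinct vertices of $R$ such that $x_0$ is free, the others are matched, and $x_{i-1}x_i'\in E$ for $1\le i\le s$. A *route system* consists of pairwise disjoint routes $W_f$, one starting at each $f\in F$.

Only the vertices $x_i$ belong to the route; their mates $x_i'$ are not restricted. So the alternating walk $x_0x_1'x_1\cdots x_s'x_s$ need not be a path.

**Lemma 5.** In $O(Km)$ time one can compute a route system in which, for every prefix $P$, at most
$$|P|-\operatorname{rk}(P)+3\operatorname{rk}(P)/K$$
routes end in $P$.

*Proof.* Let $H$ have left side $R$, with the induced order, and right side a copy of $R\setminus F$. Join $x$ to the copy of $v$ when $xv'\in E$. The graph $H$ has size $O(m)$, and each $v\in R\setminus F$ is joined to its own copy.

Compute $\sigma$ by Lemma 4, and view it as a partial injection $R\to R\setminus F$. From each $f\in F$, follow $\sigma$ until it is undefined. Since $\sigma$ is injective and its image avoids $F$, these sequences are disjoint and have no repetitions. They form a route system whose ends are left vertices uncovered by $\sigma$. This is the output.

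Fix a prefix $P$, write $\rho=\operatorname{rk}(P)$, and let $N$ be a matching of $G$ covering $\rho$ vertices of $P$. We build a second route system for comparison. From each $f\in F$, follow the path $f=x_0,x_1',x_1,\dots$ in $M\oplus N$. Stop at the first $x_j$ such that $x_j\notin P$, or $N$ misses $x_j$, or $j=K$.

By (2), the path cannot reach another free vertex before this happens. By Lemma 3, every $x_j$ lies in $R$. The map sending $x$ to the $M$-mate of its $N$-mate is injective and its image avoids $F$, so these routes are disjoint.

At most $|P|-\rho$ of them end at a vertex of $P$ missed by $N$. Every other route ending in $P$ contains $K$ vertices of $P\cap V(M)$, a set of size at most $\rho$. So at most $|P|-\rho+\rho/K$ comparison routes end in $P$.

These routes define a matching of $H$. Match each $x_{i-1}$ to the copy of $x_i$, and each vertex of $R$ on no route to its own copy. The uncovered left vertices are exactly the ends of the routes. By Lemma 4, $\sigma$ therefore leaves at most $|P|-\rho+\rho/K+a/K$ vertices of $P\cap R$ uncovered, where $a$ is the number it covers.

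It remains to show $a\le2\rho$. At most $\rho$ of these $a$ vertices lie in $V(M)$. The others are free vertices $f\in P$, and their edges $f\,\sigma(f)'$ form a matching of $G$. So there are at most $\rho$ of them too. ∎

### 3.3 Repairing the routes

The following lemma is the main step. Each free vertex can either be moved to the end of its route, or be given more than $K$ private destinations to choose from.

**Lemma 6.** Given a route system, one can compute in $O(Km)$ time pairwise disjoint sets $T_f$ and subsets $O_f\subseteq T_f$, for $f\in F$, such that:

- (a) $T_f$ consists of $f$ and matched pairs, and $O_f$ contains $f$ and at least one vertex of each pair;
- (b) every vertex of $O_f$ is the end of an even path from $f$ in $G[T_f]$;
- (c) if $v\in T_f\setminus O_f$, then $v'\in W_f$;
- (d) $O_f$ contains the end of $W_f$, or $|O_f|>K$.

*Proof.* Start with $T_f=O_f=\{f\}$ for all $f$, and process the free vertices one at a time. Write $T=T_f$, $O=O_f$ and $W_f=(x_0,\dots,x_s)$.

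For $i=1,\dots,s$, as long as $|O|\le K$, we ensure that $x_i\in O$ while preserving (a)–(c). This gives (d). Before step $i$ we have $x_{i-1}\in O$, and $|T|\le2K-1$ by (a). If $x_i\in O$, do nothing. Otherwise there are two cases.

*Growth: $x_i\notin T$.* Then $x_i'\notin T$ as well. Add both vertices to $T$, and add $x_i$ to $O$. An even path to $x_{i-1}$ extends through $x_i'$ to $x_i$, so (a)–(c) hold.

*Repair: $x_i\in T\setminus O$.* Let $J$ be the union of $G[T]$ and the path $Q(x_i)$. It has at most $6K$ vertices and contains the matching edge of each of its matched vertices. By (2), $M$ restricts to a maximum matching of $J$.

The vertex $x_i$ is the end of the even path $Q(x_i)$. By (a) and (b), $x_i'$ is the end of an even path from $f$ in $G[T]$. So both lie in one component $C$ as in (T4). Add $C$ to both $T$ and $O$.

The even path from $f$ to $x_i'$ first meets $C$ at its base $b$. Thus $b$ was already in $T$. Since $C-b$ consists of matched pairs, (a) holds. The segment from $f$ to $b$ extends inside $C$ to every vertex of $C$, so (b) holds. The set $T\setminus O$ only shrinks, so (c) holds.

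In both cases $|T|\le6K$ afterwards.

*Disjointness.* Suppose some step for $f$ is the first to create an intersection, say with $T_g$. Let $T$ denote $T_f$ just before this step.

If it is a growth step, then $x_i,x_i'\in T_g$. Since $x_i\notin W_g$, property (c) for $g$ gives $x_i'\in O_g$. Take an even path from $f$ to $x_{i-1}$ in $T$ and an even path from $g$ to $x_i'$ in $T_g$. With the edge $x_{i-1}x_i'$ they form an augmenting path.

If it is a repair step, then $C$ meets $T_g$, but $b\notin T_g$. So $C\cap T_g$ contains a matched pair, and hence a vertex of $O_g$. Follow an even path in $T_g$ from $g$ toward that vertex until it first meets $C$, say at $v$. Since $v\ne b$, the vertex $v$ is matched inside $C$. The path therefore enters $v$ by a nonmatching edge. There is also an even path from $f$ to $v$ in $T\cup C$. These two paths share only $v$, so together they form an augmenting path.

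In either case the augmenting path has at most $12K$ vertices, contrary to (2).

*Time.* Each repair enlarges $O$, so there are at most $\min(K,|T_f|)$ repairs for $f$, where $T_f$ is the final set. By (T3), each costs $O(K+\sum_{v\in T_f}\deg v)$. Every other step costs $O(1)$. The sets $T_f$ are disjoint, as are the routes, so the total is $O(Km)$. ∎

### 3.4 Proof of Theorem 1

Apply Lemmas 3, 5 and 6. Let $v_f$ be the last vertex of $O_f$ in the given order. One search in $G[T_f]$ finds an even path from $f$ to $v_f$. These paths are disjoint. Flipping all of them gives a matching $M^*$ whose free vertices are exactly the $v_f$.

Let $P$ be a prefix. If $v_f\in P$, then $O_f\subseteq P$. By (d), either $W_f$ ends in $P$, or $O_f$ contains at least $K$ vertices of $P\cap V(M)$. The second case occurs for at most $\operatorname{rk}(P)/K$ vertices $f$. With Lemma 5 we get
$$|P\setminus V(M^*)|\le |P|-\operatorname{rk}(P)+\frac{4}{K}\operatorname{rk}(P).$$
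Since $4/K=1/(k+1)$, this is the prefix inequality.

Now let the weights along the order be $\phi_1\ge\dots\ge\phi_n\ge\phi_{n+1}=0$, and let $P_j$ be the prefix of length $j$. Every matching $N$ satisfies
$$\phi(V(N))=\sum_{j=1}^n(\phi_j-\phi_{j+1})\,|V(N)\cap P_j|.$$
Comparing $M^*$ with an optimal matching term by term proves (a).

For (b), let $\phi_{\max}>0$ be the largest weight. The optimum is at least $\phi_{\max}$, because no vertex is isolated. Round each weight down to a multiple of $\phi_{\max}/((2k+2)n)$. This loses at most a $1/(2k+2)$ fraction of the optimum. Counting sort orders the rounded weights in $O(kn)$ time. Applying (a) with parameter $2k+1$ gives ratio at least
$$\Bigl(1-\frac1{2k+2}\Bigr)^2\ge\frac{k}{k+1}.\qquad∎$$

## 4. Edge weights

### 4.1 Rounding and perturbation

Discard edges of weight zero and any resulting isolated vertices. Put $K=\lceil10/\varepsilon\rceil$, and let $\mathrm{OPT}$ be the maximum weight of a matching. A linear-time $1/2$-approximation [18] gives a value $\Lambda\in[\mathrm{OPT}/2,\mathrm{OPT}]$. Set
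$$\lambda=Km/\Lambda,\qquad a(e)=\lceil\lambda w(e)\rceil\ge1 .$$
Independently for each edge, choose $c(e)$ uniformly from the integers
$$a(e),\ a(e)+1,\ \dots,\ a(e)+\lfloor a(e)/K\rfloor .$$
This is the only use of randomness. Each value has probability at most $K/a(e)$. For every outcome and every matching $N$,
$$c(N)\le(1+1/K)(2Km+m)\le4Km.\tag{3}$$

### 4.2 The scaling algorithm

This subsection is a variant of the Duan–Pettie algorithm [7], which builds on [12]. The savings come in Sections 4.3 and 4.4.

Let $L=\lceil\log_2m\rceil$. A *clock* $t$ runs down from $t_0=2K\cdot2^L$ to 0. There are scales $r=L,\dots,0$, and each iteration of scale $r$ lowers $t$ by the *step* $\delta=2^r$.

- Scale $r\ge1$ has $K$ iterations, which start at $t=2K\delta,(2K-1)\delta,\dots,(K+1)\delta$.
- Scale 0 has $2K$ iterations, which start at $t=2K,\dots,1$.

Let $c_\delta(e)$ be $c(e)$ rounded **up** to a multiple of $2\delta$.

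We maintain a matching $M$, a nested family $\Omega$ of blossoms, and duals $y,z$ with $z$ supported on $\Omega$. Initially $M$ and $\Omega$ are empty and $y\equiv t_0$. The *nodes* are the maximal blossoms and the vertices in no blossom. An edge is *structural* if it lies in $M$ or on the defining cycle of a blossom in $\Omega$.

An edge $e$ between different nodes is *eligible* if either

- $e\notin M$ and $\hat y(e)=c_\delta(e)$, or
- $e\in M$ and $\hat y(e)-c_\delta(e)$ is a positive multiple of $2\delta$.

Let $\Gamma$ be the graph of nodes and eligible edges, with the matching inherited from $M$. If the matching edge leaving a node is ineligible, match that node in $\Gamma$ to a private dummy leaf instead. Such a node lies on no augmenting path and is never outer. The free vertices of $\Gamma$ are the nodes containing a free vertex of $G$.

An iteration has four parts.

1. Find a maximal set of disjoint augmenting paths in $\Gamma$ by (T2). Lift them through the blossom cycles in the usual way, augment $M$, and update $\Gamma$.
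2. Run Edmonds' search in $\Gamma$. Add the blossoms it forms to $\Omega$, with $z=0$. Vertices of $G$ inherit the labels of their nodes.
3. Take a dual step of size $\delta$, and lower $t$ by $\delta$.
4. While some maximal blossom has $z=0$, remove it from $\Omega$.

Part 1 keeps all blossoms full and does not change the set of structural edges inside them. Every edge of $\Gamma$ on an augmenting path changes its matching status and so becomes ineligible. Hence every node on those paths is now matched to a dummy. By maximality, the updated $\Gamma$ has no augmenting path. The search in part 2 therefore stops in the state described in (T3).

**Lemma 7.** The following hold between iterations.

- (I1) We have $y\ge t$, with equality at free vertices. All values of $y$ are multiples of $\delta$, and $y$ is constant modulo $2\delta$ on each blossom. All values of $z$ are nonnegative multiples of $2\delta$, and $z>0$ on maximal blossoms.
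- (I2) Every edge satisfies $\hat y(e)\ge c_\delta(e)$.
- (I3) Suppose $e$ is structural and last became so in an iteration with step $\eta$. Then $\hat y(e)\le c_\eta(e)+2\eta$. If $\eta>1$, then also $c(e)\ge2K\eta$.

*Proof.* Initially $\hat y(e)=4K\cdot2^L$. This is a multiple of $2\delta$ and is at least $c(e)$ by (3), so the invariants hold. Halving $\delta$ preserves them, since $c_\delta$ does not increase and all values of $y$ become multiples of $2\delta$.

Consider an iteration. An edge that becomes structural in part 1 or 2 is, just before, an eligible nonmatching edge. Thus $c_\delta(e)=\hat y(e)\ge2t$. If $\delta>1$, then $c(e)>2t-2\delta\ge2K\delta$. So (I3) holds for newly structural edges.

Every eligible edge $uv$ has $y(u)+y(v)\equiv0\pmod{2\delta}$, and hence $y(u)\equiv y(v)\pmod{2\delta}$. After part 2 we therefore have
$$y(v)\equiv t\pmod{2\delta}\quad\text{for all inner and outer vertices }v.\tag{4}$$
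In particular, $y$ is constant modulo $2\delta$ on new blossoms. Inner maximal blossoms are old, so they have $z\ge2\delta$. Free vertices are outer, and all vertices of a blossom have the same label. It follows that parts 3 and 4 restore (I1).

For (I2), suppose $\hat y(e)$ decreases in part 3. Then $e$ is not inside a blossom, one end is outer, and the other is not inner. By (T3), $e$ is ineligible. Also $e\notin M$, because outer nodes are not matched to dummies. So $\hat y(e)-c_\delta(e)\ge\delta$ before the step. If both ends are outer, (4) improves this to $2\delta$. Thus (I2) is preserved.

For (I3), suppose $\hat y(e)$ increases on a structural edge. Then $e$ is a matching edge not inside a blossom, one end is inner, and the other is not outer. By (T3), $e$ is ineligible. Put $U=c_\eta(e)+2\eta$. Since $U-c_\delta(e)$ is a positive multiple of $2\delta$, ineligibility gives $\hat y(e)\ne U$. So $\hat y(e)\le U-\delta$ before the step. If both ends are inner, (4) improves this to $U-2\delta$. Thus (I3) is preserved.

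Part 4 does not change $\hat y$ and creates no structural edge. ∎

**Lemma 8.** For every outcome of the perturbation, the final matching has $w(M)\ge(1-\varepsilon)\mathrm{OPT}$.

*Proof.* At the end, $y\ge0$, and $y=0$ on free vertices. By (I2) and (1), an optimal matching $N$ satisfies
$$\lambda\,\mathrm{OPT}\le c(N)\le\hat y(N)\le\hat y(M).$$
By (I3), each $e\in M$ has $\hat y(e)\le c(e)+4\eta\le(1+2/K)c(e)+4$. Hence
$$\lambda\,\mathrm{OPT}\le(1+2/K)(1+1/K)(\lambda w(M)+m)+4m\le(1+4/K)\lambda w(M)+6m.$$
Since $m\le\lambda\,\mathrm{OPT}/K$, we obtain $w(M)\ge(1-10/K)\mathrm{OPT}$. ∎

In scale $r\ge1$, every matching edge has $c(e)\ge2K\cdot2^r$ by (I3). So (3) gives
$$|V(M)|\le4m/2^r\quad\text{throughout scale }r.\tag{5}$$
For $r=0$ this bound is trivial.

### 4.3 Inspecting edges only when necessary

The *gap* of an edge $e=uv$ at the start of an iteration is
$$g(e)=y(u)+y(v)-c(e).$$
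It does not involve $z$. Every eligible nonmatching edge has $|g(e)|<2\delta$.

Suppose we have a list $Z$ containing all edges with $|g(e)|<2\delta$. Then the iteration can be carried out in $O(1+|Z|+|M|)$ time, where $M$ is the matching after part 1:

- We store $y$ only at matched vertices, since $y=t$ elsewhere.
- The blossom structure has size $O(|M|)$. In that time we can recompute node membership, lift the augmentations, update the duals and remove blossoms.
- Free vertices in no blossom and on no edge of $Z$ are isolated in $\Gamma$, and we ignore them. The rest of $\Gamma$ has size $O(|Z|+|M|)$.

By (5), the terms $1+|M|$ sum to $O(Km)$ over all iterations. It remains to produce lists of small total length.

Give each edge an integer *alarm*, initially $\min(c(e),t_0)$. In the iteration starting at clock $t$, let $Z$ consist of the edges whose alarm is at least $t$. *Inspect* each of these edges by computing its gap and resetting its alarm to
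$$t-\max\bigl(1,\lceil|g(e)|/4\rceil\bigr).$$
We keep the edges with positive alarms in $t_0=O(Km)$ buckets and sweep the buckets once. The total running time is then $O(Km+\sum|Z|)$.

For the analysis, in every iteration with $t\le c(e)$ we give $e$ the *charge*
$$\frac{\delta}{\max(\delta,|g(e)|)}.$$

**Lemma 9.** Each list $Z$ contains all edges with $|g(e)|<2\delta$. Moreover, $\sum|Z|$ is at most $m$ plus six times the total charge.

*Proof.* When the clock falls by $d$, a gap changes by at most $2d$.

Suppose $e$ is not inspected in an iteration with clock $t_1$ and step $\delta_1$, in which it has gap $g_1$. If $e$ has never been inspected, then $t_1>c(e)\ge1$. This implies $t_1\ge2\delta_1$, so $g_1\ge2t_1-c(e)>2\delta_1$.

Otherwise, let its last inspection have clock $t$ and gap $g$, and put $d=t-t_1$. Steps never increase, so $d\ge\delta_1$. The alarm has not been reached and $d$ is a positive integer, so $d<|g|/4$. Therefore
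$$2\delta_1\le2d<|g|-2d\le|g_1|\le|g|+2d\le\tfrac32|g|.$$
This proves the first assertion.

Now consider the iterations from one inspection of $e$, with gap $g$, up to but excluding the next inspection. All of them charge $e$. Their steps sum to at least $|g|/4$, and their gaps have absolute value at most $\frac32|g|$. So either one of these charges equals 1, or they sum to at least $(|g|/4)/(\frac32|g|)=1/6$. This accounts for all inspections except the last one of each edge. ∎

### 4.4 Few edges are nearly tight

The duals depend on the perturbation, so we need a bound that holds for all possible duals at once.

Fix $1\le r\le L$. An edge charged in scale $r$ has $2a(e)\ge c(e)\ge t>K2^r$. It therefore belongs to the nonrandom set
$$E_r=\{e: a(e)\ge K2^{r-1}\}.$$
Call $y:V\to\mathbb R_{\ge0}$ *$r$-flat* if it is constant outside a set of at most $4m/2^r$ vertices. By (I1) and (5), the dual vector is always $r$-flat during scale $r$.

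For $s\ge1$, call an edge $uv$ *$s$-tight* for $y$ if $|y(u)+y(v)-c(uv)|\le s$. Let $X(r,s)$ be the maximum, over all $r$-flat $y$, of the number of $s$-tight edges in $E_r$. Put
$$\mu(r,s)=\sum_{e\in E_r}\min\Bigl(1,\frac{3sK}{a(e)}\Bigr).$$

**Lemma 10.** For all $h\ge0$,
$$\Pr\bigl[X(r,s)\ge 27\,rm2^{-r}+2\mu(r,s)+h\bigr]\le2^{-h}.$$

*Proof.* We count bases of linear systems, in the spirit of Clarkson's sampling arguments [6]. Write $\mu=\mu(r,s)$ and $q=m/2^r$. Since $r\le L$, we have $q>1/2$.

For $S\subseteq V$, a vector that is constant outside $S$ is specified by $|S|+1$ variables. A *description* consists of a set $S$ with $|S|\le4q$, together with $|S|+1$ equations in these variables whose left sides are linearly independent. Each equation either sets a variable to zero or has one of the two forms
$$y(u)+y(v)=c(uv)\pm s,\qquad uv\in E_r.$$
An equation of the second kind is recorded by its edge and its sign, so the set of descriptions is not random. A description names at most $4q+1\le6q$ edges. It determines a unique vector $y$, which depends only on the values of $c$ on the named edges.

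Some described vector has at least $X(r,s)$ edges of $E_r$ that are $s$-tight. To see this, take a maximizing $r$-flat vector, with exceptional set $S$ and set $T\subseteq E_r$ of $s$-tight edges. Require the $|S|+1$ variables to be nonnegative and all edges of $T$ to be $s$-tight. This defines a nonempty polyhedron containing no line. It has a vertex, and each vertex is a described vector.

A description is a subset of size at most $8q+1\le10q$ of a universe of size at most $n+(n+1)+2m\le7m$. With $x=2^{-r}$, the number of descriptions is therefore at most
$$\sum_{i\le10q}\binom{7m}{i}\le x^{-10q}(1+x)^{7m}\le2^{10qr}\exp(7q)\le2^{21qr}.$$

Fix a description and condition on the values of $c$ on its named edges. This fixes $y$. Let $Y$ count the unnamed edges of $E_r$ that are $s$-tight. An interval of length $2s$ contains at most $3s$ integers. So these edges are $s$-tight independently, each with probability at most $\min(1,3sK/a(e))$. Hence
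$$\mathbb E\,2^Y\le\exp(\mu)\le2^{2\mu}.$$
By Markov's inequality and a union bound, with probability at least $1-2^{-h}$ every description has $Y<21qr+2\mu+h$. Adding the at most $6q$ named edges proves the lemma. ∎

### 4.5 Proof of Theorem 2

Lemma 8 gives the approximation ratio. By Lemma 9, it suffices to bound the total charge by $O(Km)$.

Scale 0 contributes at most $2Km$. In an iteration of scale $r\ge1$, classify each charged edge by the least $j\ge0$ with $|g(e)|\le2^j\delta$. Its charge is at most $2^{1-j}$. So the total charge in scales $r\ge1$ is at most
$$K\sum_{r=1}^{L}\sum_{j\ge0}2^{1-j}X(r,2^{r+j}).\tag{6}$$

Since $\min(1,x)\le\sqrt x$,
$$\mu(r,2^{r+j})\le\sqrt3\cdot2^{j/2}\,\nu_r,\qquad\text{where }\ \nu_r=\sum_{e\in E_r}\sqrt{K2^r/a(e)}.$$
For a fixed edge, its contributions to the $\nu_r$ form a geometric progression with ratio $\sqrt2$ and largest term at most $\sqrt2$. Hence $\sum_r\nu_r\le5m$. Also $\sum_r rm2^{-r}\le2m$.

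Integrating the tail bound of Lemma 10 gives
$$\mathbb E\,X(r,s)\le27rm2^{-r}+2\mu(r,s)+2.$$
The sums over $j$ in (6) converge geometrically, so the expectation of (6) is
$$O\Bigl(K\sum_{r=1}^L\bigl(rm2^{-r}+\nu_r+1\bigr)\Bigr)=O(Km).$$

For the high-probability bound, apply Lemma 10 to each $X(r,2^{r+j})$ with $h=(j+1)\sqrt m$. All these bounds hold together with probability at least $1-2L\cdot2^{-\sqrt m}$. The terms $h$ add only $O(KL\sqrt m)=O(Km)$ to (6). Since $K=O(1/\varepsilon)$, the theorem follows. ∎

We leave open whether $O(m/\varepsilon)$ can be achieved deterministically for arbitrary edge weights.

## References

1. A. Al-Herz and A. Pothen. A 2/3-approximation algorithm for vertex-weighted matching. *Discrete Appl. Math.* 308 (2022), 46–67. arXiv:1902.05877.
2. A. Al-Herz and A. Pothen. A parallel 2/3-approximation algorithm for vertex-weighted matching. *SIAM Workshop on Combinatorial Scientific Computing*, 2020.
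3. B. Bosek, D. Leniowski, P. Sankowski and A. Zych. Online bipartite matching in offline time. *FOCS*, 2014.
4. J. Chen. Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs: a unified framework. arXiv:2611.02105, 2026.
5. L. Chen, R. Kyng, Y. P. Liu, R. Peng, M. Probst Gutenberg and S. Sachdeva. Maximum flow and minimum-cost flow in almost-linear time. *FOCS*, 2022.
6. K. L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM* 42 (1995).
7. R. Duan and S. Pettie. Linear-time approximation for maximum weight matching. *J. ACM* 61 (2014), Article 1.
8. J. Edmonds. Paths, trees, and flowers. *Canad. J. Math.* 17 (1965).
9. H. N. Gabow. An efficient implementation of Edmonds' algorithm for maximum matching on graphs. *J. ACM* 23 (1976).
10. H. N. Gabow. The weighted matching approach to maximum cardinality matching. *Fund. Inform.* 154 (2017), 109–130.
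11. H. N. Gabow and R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. System Sci.* 30 (1985).
12. H. N. Gabow and R. E. Tarjan. Faster scaling algorithms for general graph-matching problems. *J. ACM* 38 (1991).
13. J. E. Hopcroft and R. M. Karp. An $n^{5/2}$ algorithm for maximum matchings in bipartite graphs. *SIAM J. Comput.* 2 (1973).
14. G. Z. Li, J. Li and J. Zhang. Maximum cardinality matching in $n^{2+o(1)}$ time. arXiv:2610.40591, 2026.
15. L. Lovász and M. D. Plummer. *Matching Theory*. North-Holland, 1986.
16. S. Micali and V. V. Vazirani. An $O(\sqrt{|V|}\,|E|)$ algorithm for finding maximum matching in general graphs. *FOCS*, 1980.
17. OpenAI. Almost-linear-time maximum-cardinality matching in general graphs. Preprint, 2026; as reported in [4, 14].
18. R. Preis. Linear time 1/2-approximation algorithm for maximum weighted matching in general graphs. *STACS*, 1999.
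19. T. H. Spencer and E. W. Mayr. Node weighted matching. *ICALP*, 1984.
20. D. W. Zheng and M. Henzinger. Multiplicative auction algorithm for approximate maximum weight bipartite matching. arXiv:2301.09217; preliminary version in *IPCO*, 2023.
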